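\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Infinitely many sign-changing solutions for coupled Schr\"odinger equations with a fixed attractive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Schr\"odinger system
\[
\begin{cases}
-\Delta u_1+\la_1u_1=\mu_1u_1^3+\beta u_1u_2^2 &\text{in }\Om,\\
-\Delta u_2+\la_2u_2=\mu_2u_2^3+\beta u_1^2u_2 &\text{in }\Om,\\
u_1=u_2=0&\text{on }\partial\Om,
\end{cases}
\]
with $\la_i,\mu_i>0$, in an arbitrary smooth bounded domain of $\R^2$ or $\R^3$. We find an explicit number $\beta^*$, independent of $\Om$, such that for every fixed $\beta>\beta^*$ there are infinitely many solutions whose two components both change sign. If $\mu_1=\mu_2=\mu$, then $\beta^*=\mu(1+\la_1/\la_2+\la_2/\la_1)$. For the same couplings we obtain a least energy sign-changing solution, and a sign-changing solution within a bounded energy distance of each high minimax level of a scalar equation.
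\end{abstract}

\section{Introduction}

Let $\Om\subset\R^N$, $N=2,3$, be a smooth bounded domain. The Gross--Pitaevskii system
\begin{equation}\label{GP}
i\partial_t\Phi_j+\Delta\Phi_j+\mu_j|\Phi_j|^2\Phi_j+\beta|\Phi_{3-j}|^2\Phi_j=0,\qquad j=1,2,
\end{equation}
with Dirichlet boundary conditions, describes two incoherent beams in a Kerr-like medium \cite{AA} and two-species Bose--Einstein condensates \cite{EGBB}. We take $\mu_1,\mu_2>0$, so each component is self-focusing. The components attract each other if $\beta>0$ and repel each other if $\beta<0$. The real profiles of standing waves $\Phi_j=e^{i\la_jt}u_j(x)$, with $\la_j>0$, solve
\begin{equation}\label{S}
\begin{cases}
-\Delta u_1+\la_1u_1=\mu_1u_1^3+\beta u_1u_2^2 &\text{in }\Om,\\
-\Delta u_2+\la_2u_2=\mu_2u_2^3+\beta u_1^2u_2 &\text{in }\Om,\\
u_1=u_2=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
They are the critical points in $H:=H_0^1(\Om)\times H_0^1(\Om)$ of the energy
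\[
E_\beta(u_1,u_2):=\frac12\sum_{i=1}^2\int_\Om(|\nabla u_i|^2+\la_iu_i^2)\,dx
-\frac14\int_\Om(\mu_1u_1^4+2\beta u_1^2u_2^2+\mu_2u_2^4)\,dx .
\]

\begin{definition}
A solution of \eqref{S} is \emph{semi-trivial} if exactly one component vanishes identically, and \emph{nontrivial} if neither does. It is \emph{sign-changing} if each component takes both positive and negative values.
\end{definition}

Positive solutions of \eqref{S} and of its analogue in $\R^N$ have a large literature; see for example \cite{AC,BDW,LW,Si}. For sign-changing solutions the repulsive case is well understood. Chen, Lin and Zou \cite{CLZ2}, and independently Liu, Liu and Wang \cite{LLW}, found infinitely many for every $\beta<0$.

In the attractive case, the known multiplicity theorems for general domains restrict $\beta$ in terms of the number of solutions sought. Chen, Lin and Zou \cite{CLZ1} obtained $k$ sign-changing solutions for $0<\beta<\beta_k$; related results for small $\beta$ are in \cite{LiuW,SW}. Clapp and Szulkin \cite{CS} obtained $k$ nontrivial solutions for $\beta$ larger than a constant depending on $k$. More is known about radial solutions, for which nodes can be counted \cite{LMW,LiuW2,MMP}. Finally, in the special case $\la_1=\la_2$ and $\beta\notin[\min\mu_i,\max\mu_i]$, scalar solutions yield synchronized solutions, whose components are proportional (see \cite[Section 5]{CS}). If $\la_1\ne\la_2$, no nontrivial solution has proportional components.

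These works leave a basic question: does \eqref{S} have infinitely many sign-changing solutions for a \emph{fixed} $\beta>0$? When $\la_1\neq\la_2$ and $\Om$ is general, we know of no interval of positive couplings on which even infinitely many nontrivial solutions have been found. The symmetric mountain pass theorem gives unbounded critical values of $E_\beta$, but so do the semi-trivial solutions. The arguments that exclude semi-trivial solutions in \cite{CLZ1,CS} work only in a bounded range of energies once $\beta$ is fixed.

\emph{Our aim is to answer this question for every coupling above an explicit threshold.} For $\beta>\max\{\mu_1,\mu_2\}$ put
\[
\e_i:=\frac{\mu_i}{\beta-\mu_i},\qquad i=1,2.
\]
Let $\beta^*$ be the unique value of $\beta>\max\{\mu_1,\mu_2\}$ at which
\begin{equation}\label{bstar}
\max\Big\{\e_1+\e_2,\ \frac{\la_2}{\la_1}\e_1+\frac{\la_1}{\la_2}\e_2\Big\}=1 .
\end{equation}
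It exists because the left-hand side decreases continuously and strictly from $+\infty$ to $0$. We have
\[
\beta^*\le\max\{\mu_1,\mu_2\}\Big(1+\frac{\la_1}{\la_2}+\frac{\la_2}{\la_1}\Big),
\]
with equality if $\mu_1=\mu_2$.

\begin{theorem}\label{th1}
Let $\Om\subset\R^N$ $(N=2,3)$ be a smooth bounded domain and let $\la_1,\la_2,\mu_1,\mu_2>0$. For every $\beta>\beta^*$, system \eqref{S} has infinitely many sign-changing solutions, and their energies are unbounded. Moreover, there is $c>0$ such that, for all large $T$, at least $cT^{N/4}$ of them have energy at most $T$.
\end{theorem}

\begin{definition}
A \emph{least energy sign-changing solution} is a minimizer of $E_\beta$ on the set of sign-changing solutions of \eqref{S}.
\end{definition}

Such a solution was found for $\beta<0$ in \cite{CLZ2} and for small $\beta>0$ in \cite{CLZ1}. It also exists in our range.

\begin{theorem}\label{th2}
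Under the assumptions of Theorem \ref{th1}, system \eqref{S} has a least energy sign-changing solution for every $\beta>\beta^*$.
\end{theorem}

The third result locates solutions of high energy. Set
\begin{gather}
\sigma:=2\beta-\mu_1-\mu_2,\qquad a:=\sqrt{\frac{\beta-\mu_2}{\sigma}},\qquad b:=\sqrt{\frac{\beta-\mu_1}{\sigma}},\label{ab}\\
\la:=a^2\la_1+b^2\la_2,\qquad \mu:=\frac{\beta^2-\mu_1\mu_2}{\sigma},\notag
\end{gather}
and consider the scalar functional
\[
J(w):=\frac12\int_\Om(|\nabla w|^2+\la w^2)\,dx-\frac\mu4\int_\Om w^4\,dx,\qquad w\in H_0^1(\Om).
\]
Let $Y_k$ be the span of the first $k$ Dirichlet eigenfunctions of $-\Delta$. Let $D_k\subset Y_k$ be a closed ball centered at $0$, so large that $J\le0$ on $\partial D_k$. The symmetric minimax levels of $J$ (cf.\ \cite{R}) are
\[
d_k:=\inf_{h\in\Gamma_k}\max_{D_k}J\circ h,\qquad
\Gamma_k:=\{h\in C(D_k,H_0^1(\Om)):\ h\text{ odd},\ h|_{\partial D_k}=\mathrm{id}\}.
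\]

\begin{theorem}\label{th3}
Under the assumptions of Theorem \ref{th1}, let $\beta>\beta^*$. Then $d_k\to\infty$, and there is $C>0$ such that for each large $k$ system \eqref{S} has a sign-changing solution $(u_{k,1},u_{k,2})$ with
\[
d_k-C\le E_\beta(u_{k,1},u_{k,2})\le d_k .
\]
The functions $w_k:=au_{k,1}+bu_{k,2}$ and $z_k:=bu_{k,1}-au_{k,2}$ satisfy $\|w_k\|_{H^1}\to\infty$ and
\[
\|z_k\|_{L^\infty}+\|z_k\|_{H^1}+\|-\Delta w_k+\la w_k-\mu w_k^3\|_{L^2}\le C .
\]
\end{theorem}

Thus, although exact synchronization is impossible for $\la_1\ne\la_2$, it holds up to a bounded error along a sequence of solutions whose amplitude tends to infinity.

\begin{remark}
Together with \cite{CLZ2,LLW} and the decoupled case $\beta=0$, Theorem \ref{th1} gives infinitely many sign-changing solutions for every real $\beta$ outside the bounded interval $(0,\beta^*]$. We do not settle the question inside this interval. In particular, our method does not apply to the small couplings of \cite{CLZ1}. Remark \ref{sharp} shows that $\beta^*$ is the exact limit of the barrier that we use.
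\end{remark}

The idea is to exclude semi-trivial solutions pointwise, instead of by their energy. We show that the linear terms and the cubic terms together make a strip $\{|bu_1-au_2|\le M\}$ an invariant region for \eqref{S}. The strip is convex, symmetric and unbounded, and it contains only a bounded piece of each coordinate axis. After the nonlinearity is changed outside the strip, we obtain an even functional with unbounded critical values, all of whose critical points take values in the strip. Since the width $M$ does not depend on the energy, neither does the condition on $\beta$.

Invariant convex sets for systems go back to \cite{CCS,We}. The maximum principle was applied to linear combinations of the components in \cite{QS}, to prove proportionality of positive solutions. The splitting into the synchronized direction and its normal is familiar from bifurcation theory for $\la_1=\la_2$ \cite{BDW,LMW}. What we add is a strip that survives for unequal frequencies and for components of both signs, and its use in a minimax argument.

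We write $|\cdot|_p$ for the norm of $L^p(\Om)$, and $\|u\|_s^2:=|\nabla u|_2^2+s|u|_2^2$ for $s>0$. The norm of $H$ is given by $\|(u_1,u_2)\|_H^2:=\|u_1\|_{\la_1}^2+\|u_2\|_{\la_2}^2$. Constants $C$ may depend on $\Om$ and on the coefficients of \eqref{S}, and may change from line to line. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 2, 3 and 4 respectively.

\section{Proof of Theorem \ref{th1}}

Fix $\beta>\beta^*$. By \eqref{bstar},
\begin{equation}\label{H}
\e_1+\e_2<1,\qquad \la_2^2\e_1+\la_1^2\e_2<\la_1\la_2 .
\end{equation}
The numbers in \eqref{ab} satisfy $a^2+b^2=1$ and $\mu_1a^2+\beta b^2=\beta a^2+\mu_2b^2=\mu$. We make the orthogonal change of variables
\begin{equation}\label{wz}
w=au_1+bu_2,\quad z=bu_1-au_2;\qquad u_1=aw+bz,\quad u_2=bw-az,
\end{equation}
and use $U=(w,z)$ as coordinates on $H$. With $\kappa:=ab(\la_1-\la_2)$ and $\la':=b^2\la_1+a^2\la_2$,
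\[
\|U\|_H^2=\int_\Om\big(|\nabla w|^2+|\nabla z|^2+\la w^2+2\kappa wz+\la'z^2\big)\,dx .
\]
Let $P(w,z)$ be the polynomial $\frac14(\mu_1u_1^4+2\beta u_1^2u_2^2+\mu_2u_2^4)$, written in the new variables. Put $p:=bu_1$ and $q:=au_2$, so that $z=p-q$. We have
\[
\frac{\mu_1}{b^2}=\sigma\e_1,\quad \frac\beta{b^2}=\sigma(1+\e_1),\quad
\frac{\mu_2}{a^2}=\sigma\e_2,\quad \frac\beta{a^2}=\sigma(1+\e_2).
\]
Therefore
\begin{align}
P_z&=b(\mu_1u_1^3+\beta u_1u_2^2)-a(\mu_2u_2^3+\beta u_1^2u_2)\notag\\
&=\sigma\big(\e_1p^3-(1+\e_1)p^2q+(1+\e_2)pq^2-\e_2q^3\big)\notag\\
&=\sigma z\,(\e_1p^2-pq+\e_2q^2).\label{Pz}
\end{align}
Also
\begin{equation}\label{lin}
\kappa w+\la'z=b\la_1u_1-a\la_2u_2=\la_1p-\la_2q .
\end{equation}
On the line $z=0$ we have $p=q=abw$ and $P=\frac\mu4w^4$. Hence \eqref{Pz} gives
\begin{equation}\label{P}
P(w,z)=\frac\mu4w^4-\frac\nu2w^2z^2+\gamma_3wz^3+\gamma_4z^4
\end{equation}
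for some $\gamma_3,\gamma_4\in\R$, where $\nu:=\sigma a^2b^2(1-\e_1-\e_2)>0$.

The following barrier is the key to the proof. It holds with no bound on $w$.

\begin{lemma}\label{barrier}
There exists $M>0$ such that
\begin{equation}\label{bar}
P_z(w,M)\le\kappa w+\la'M\qquad\text{for all }w\in\R .
\end{equation}
\end{lemma}

\begin{proof}
For $M>0$ let $m:=\sigma M^2$, and define
\begin{align*}
Q_m(p,q)&:=(p-q)(\la_1p-\la_2q)-m(\e_1p^2-pq+\e_2q^2)\\
&=(\la_1-m\e_1)p^2-(\la_1+\la_2-m)pq+(\la_2-m\e_2)q^2 .
\end{align*}
By \eqref{Pz} and \eqref{lin}, on the line $z=p-q=M$ we have
\begin{equation}\label{Q}
M\big(\kappa w+\la'M-P_z(w,M)\big)=Q_m(p,q).
\end{equation}
It is thus enough to find $m>0$ for which $Q_m$ is positive definite. Four times the determinant of $Q_m$ is
\begin{align*}
D(m)&=4(\la_1-m\e_1)(\la_2-m\e_2)-(\la_1+\la_2-m)^2\\
&=-(\la_1-\la_2)^2+2Bm-Am^2,
\end{align*}
where
\[
A:=1-4\e_1\e_2,\qquad B:=\la_1+\la_2-2(\la_1\e_2+\la_2\e_1).
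\]
By \eqref{H}, $A\ge1-(\e_1+\e_2)^2>0$. Also $B>0$, because
\begin{align*}
(\la_1+\la_2)(\la_1\e_2+\la_2\e_1)&=\la_1^2\e_2+\la_2^2\e_1+\la_1\la_2(\e_1+\e_2)\\
&<2\la_1\la_2\le\tfrac12(\la_1+\la_2)^2 .
\end{align*}
Choose $m:=B/A>0$. Expanding, and using \eqref{H} again, we find
\[
A\,D(m)=B^2-A(\la_1-\la_2)^2
=4(1-\e_1-\e_2)\big(\la_1\la_2-\la_2^2\e_1-\la_1^2\e_2\big)>0 .
\]
So $Q_m$ is definite. It is positive, since $Q_m(1,1)=m(1-\e_1-\e_2)>0$.
\end{proof}

\begin{remark}\label{sharp}
Conversely, suppose that $\beta>\max\{\mu_1,\mu_2\}$ and that \eqref{bar} holds for some $M>0$. By \eqref{Q}, homogeneity and continuity, $Q_m\ge0$ on $\R^2$. Evaluating at $(1,1)$ and at $(\la_2,\la_1)$ gives \eqref{H} with non-strict inequalities, that is, $\beta\ge\beta^*$.
\end{remark}

Fix $M$ as in Lemma \ref{barrier}. We continue $P$ outside the strip $|z|\le M$ so that it is affine in $z$ there. Let
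\[
\tau(z):=\max\{-M,\min\{z,M\}\},\qquad h_j(z):=\int_0^zj\,\tau(s)^{j-1}\,ds,\quad j=2,3,4 .
\]
Then $h_j\in C^1(\R)$, $h_j(z)=z^j$ for $|z|\le M$, and $h_j(-z)=(-1)^jh_j(z)$. Moreover,
\begin{equation}\label{hj}
|h_j'(z)|\le C,\qquad |h_j(z)|\le C|z|,\qquad zh_2'(z)-h_2(z)=\tau(z)^2 .
\end{equation}
Define
\[
R(w,z):=-\frac\nu2w^2h_2(z)+\gamma_3wh_3(z)+\gamma_4h_4(z),\qquad F(w,z):=\frac\mu4w^4+R(w,z).
\]
The function $F$ is $C^1$ and even on $\R^2$, and $|\nabla F|\le C(1+|w|^3+|z|^3)$. By \eqref{P}, $F=P$ and $\nabla F=\nabla P$ on $\{|z|\le M\}$, and
\begin{equation}\label{Fz}
F_z(w,z)=R_z(w,z)=P_z(w,\tau(z))\qquad\text{on }\R^2 .
\end{equation}
Since $N\le3$, the functional
\[
I(w,z):=\frac12\|(w,z)\|_H^2-\int_\Om F(w,z)\,dx
\]
belongs to $C^1(H,\R)$. It is even, and $I(0,0)=0$.

\begin{lemma}\label{strip}
If $I'(w,z)=0$, then $|z|\le M$ a.e.\ in $\Om$. Consequently the pair $(u_1,u_2)$ in \eqref{wz} solves \eqref{S}, and $E_\beta(u_1,u_2)=I(w,z)$.
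\end{lemma}

\begin{proof}
Let $\phi:=\max\{z-M,0\}\in H_0^1(\Om)$. By \eqref{Fz} and \eqref{bar},
\begin{align*}
0=I'(w,z)(0,\phi)&=\int_\Om|\nabla\phi|^2\,dx+\int_\Om\big(\kappa w+\la'z-P_z(w,M)\big)\phi\,dx\\
&\ge\int_\Om(|\nabla\phi|^2+\la'\phi^2)\,dx .
\end{align*}
Hence $z\le M$. Since $(-w,-z)$ is also a critical point, $z\ge-M$. The other assertions follow because $F$ and $P$ agree to first order on the strip.
\end{proof}

The same barrier compares $I$ with the scalar functional $J$, uniformly in the energy.

\begin{lemma}\label{compare}
We have $I(w,0)=J(w)$, and there is $C_0>0$ such that
\[
I(w,z)\ge J(w)+\frac12|\nabla z|_2^2-C_0\qquad\text{for all }(w,z)\in H .
\]
\end{lemma}

\begin{proof}
We have $I(w,z)=J(w)+\frac12|\nabla z|_2^2+\int_\Om G(w,z)\,dx$, where
\[
G(w,z):=\kappa wz+\frac{\la'}2z^2-R(w,z).
\]
Clearly $G(w,0)=0$. It remains to show that $G$ is bounded below on $\R^2$. If $|z|\le M$, then, since $\nu>0$,
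\[
G(w,z)\ge\frac\nu2(wz)^2-(|\kappa|+|\gamma_3|M^2)|wz|-|\gamma_4|M^4\ge-C .
\]
If $z\ge M$, then $G_z=\kappa w+\la'z-P_z(w,M)\ge0$ by \eqref{Fz} and \eqref{bar}. Hence $G(w,z)\ge G(w,M)\ge-C$. The case $z\le-M$ follows because $G$ is even.
\end{proof}

\begin{lemma}\label{PS}
The functional $I$ satisfies the Palais--Smale condition.
\end{lemma}

\begin{proof}
By \eqref{hj},
\[
wR_w+zR_z-3R=-\frac\nu2w^2\tau(z)^2+\gamma_3w(zh_3'-2h_3)+\gamma_4(zh_4'-3h_4).
\]
For each $\delta>0$, the absolute value of this expression is at most
\[
C(w^2+|w||z|+|z|)\le\delta(w^4+z^2)+C_\delta .
\]
Taking $\delta$ small and using $|z|_2\le C\|U\|_H$, we obtain
\begin{align*}
I(U)-\frac13I'(U)U&=\frac16\|U\|_H^2+\frac\mu{12}|w|_4^4+\frac13\int_\Om(wR_w+zR_z-3R)\,dx\\
&\ge\frac1{12}\|U\|_H^2-C .
\end{align*}
So every Palais--Smale sequence $(U_n)$ is bounded. Along a subsequence it converges weakly in $H$ and strongly in $L^4(\Om)^2$. Then $\nabla F(U_n)$ converges in $L^{4/3}(\Om)^2$, hence in the dual of $H$. Since $I'(U_n)\to0$, the subsequence converges strongly in $H$.
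\end{proof}

\begin{lemma}\label{sign}
There is $\alpha_0>0$ such that every critical point $(w,z)$ of $I$ with $I(w,z)\ge\alpha_0$ gives a sign-changing solution of \eqref{S}.
\end{lemma}

\begin{proof}
By Lemma \ref{strip} and elliptic regularity, critical points of $I$ are classical solutions with $|z|\le M$. Put $K:=M\max\{a/b,b/a\}$. By \eqref{wz}, $u_1$ and $u_2$ are both positive where $w>K$ and both negative where $w<-K$. Since $I$ is even, it suffices to bound $I$ from above on the critical points with $w\ge-K$. A critical point satisfies $\|U\|_H^2=4\int_\Om P(w,z)\,dx$, so
\[
I(U)=\int_\Om P(w,z)\,dx\le C(1+|w|_\infty^4).
\]
It is therefore enough to bound $|w|_\infty$. We use the blow-up method of Gidas and Spruck \cite{GS}. By \eqref{P},
\begin{equation}\label{weq}
-\Delta w+\la w-\mu w^3=-\kappa z-\nu wz^2+\gamma_3z^3 .
\end{equation}
Thus $|\Delta w+\mu w^3|\le C(1+|w|)$.

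Suppose that $(w_n,z_n)$ are critical points with $w_n\ge-K$ and $L_n:=|w_n|_\infty\to\infty$. For large $n$ there is $x_n\in\Om$ with $w_n(x_n)=L_n$. The functions
\[
W_n(y):=L_n^{-1}w_n(x_n+y/L_n),\qquad y\in\Om_n:=L_n(\Om-x_n),
\]
vanish on $\partial\Om_n$ and satisfy
\[
|\Delta W_n+\mu W_n^3|\le CL_n^{-2},\qquad -K/L_n\le W_n\le1=W_n(0).
\]
Interior and boundary $W^{2,r}$ estimates, with $r>N$, give uniform local $C^{1,\theta}$ bounds for some $\theta>0$. In particular, $\operatorname{dist}(0,\partial\Om_n)$ stays away from zero. A subsequence converges to a classical solution of
\[
-\Delta W=\mu W^3,\qquad 0\le W\le1=W(0),
\]
either in $\R^N$, or in a half-space with $W=0$ on its boundary. If $N=2$, regard $W$ as a function of three variables that is independent of the third. By the Liouville theorems in \cite{GS}, for $1<s<5$ the equation $-\Delta W=W^s$ has no nonzero nonnegative classical solution in $\R^3$, and none in a half-space of $\R^3$ with zero boundary values. Taking $s=3$ and scaling out $\mu$, we reach a contradiction.
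\end{proof}

We shall use the following theorem of Bartolo, Benci and Fortunato.

\begin{lemma}[see {\cite[Theorem 2.4]{BBF}}]\label{BBF}
Let $X$ be a Hilbert space. Let $f\in C^1(X,\R)$ be even, with $f(0)=0$, and satisfy the Palais--Smale condition. Let $X^+$ and $X^-$ be closed subspaces with $\operatorname{codim}X^+<\dim X^-<\infty$. Suppose that for some $\rho>0$ and $0<\alpha<\omega$,
\[
f\ge\alpha\ \text{ on }\{x\in X^+:\|x\|=\rho\},\qquad \sup_{X^-}f<\omega .
\]
Then $f$ has at least $\dim X^--\operatorname{codim}X^+$ distinct pairs of critical points with values in $[\alpha,\omega]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th1}]
We apply Lemma \ref{BBF} to $I$, giving $H$ the equivalent Hilbert norm $\|(w,z)\|_*^2:=\|w\|_\la^2+|\nabla z|_2^2$. Fix any $\alpha\ge\alpha_0$.

{\bf Step 1.} We construct $X^+$. Let $Y_j^\perp$ be the orthogonal complement of $Y_j$ in $(H_0^1(\Om),\|\cdot\|_\la)$. Since $H_0^1(\Om)\hookrightarrow L^4(\Om)$ is compact,
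\[
\theta_j:=\sup\{|w|_4^4:\ w\in Y_j^\perp,\ \|w\|_\la=1\}\to0\qquad\text{as }j\to\infty .
\]
Put $\rho_j:=(\mu\theta_j)^{-1/2}$. If $w\in Y_j^\perp$ and $\|(w,z)\|_*=\rho_j$, Lemma \ref{compare} gives
\[
I(w,z)\ge\frac12\rho_j^2-\frac\mu4\theta_j\rho_j^4-C_0=\frac14\rho_j^2-C_0 .
\]
Fix $j$ so large that the right-hand side is at least $\alpha$. Let $X^+:=Y_j^\perp\times H_0^1(\Om)$, which has codimension $j$.

{\bf Step 2.} We construct $X^-$ and conclude. For $k>j$ let $X^-:=Y_k\times\{0\}$. The $k$-th Dirichlet eigenvalue satisfies $\Lambda_k\le Ck^{2/N}$. Hence, for $w\in Y_k$,
\[
I(w,0)=J(w)\le\frac12(\Lambda_k+\la)|\Om|^{1/2}|w|_4^2-\frac\mu4|w|_4^4
\le\frac{(\Lambda_k+\la)^2|\Om|}{4\mu}\le C_1k^{4/N}.
\]
By Lemmas \ref{PS} and \ref{BBF}, $I$ has at least $k-j$ pairs of critical points with values in $[\alpha,\,\alpha+C_1k^{4/N}]$. By Lemmas \ref{strip} and \ref{sign}, they give distinct sign-changing solutions of \eqref{S} with the same energies.

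Taking $\alpha=\alpha_0$ and letting $k\to\infty$ proves the counting estimate. Since $\alpha$ may be arbitrarily large, the energies are unbounded.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Let $\beta>\beta^*$, and let $c_\beta$ be the infimum of $E_\beta$ over the sign-changing solutions. This set is nonempty by Theorem \ref{th1}. The limit of a minimizing sequence might have a component that vanishes or has one sign. We avoid this difficulty by showing that the energy is eventually constant along a subsequence. This is the classical discreteness of critical values of analytic functionals (cf.\ \cite{FNSS}), and we include the argument.

Let $U_n$ be sign-changing solutions with $E_\beta(U_n)\to c_\beta$. Since $E_\beta(U_n)=\frac14\|U_n\|_H^2$, the sequence is bounded. As at the end of the proof of Lemma \ref{PS}, we may assume that $U_n\to U_0$ strongly in $H$. Then $U_0$ is a solution and $E_\beta(U_0)=c_\beta$.

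The functional $E_\beta$ is a continuous polynomial on $H$. Its Hessian at $U_0$ is a self-adjoint compact perturbation of the identity. So its kernel $V$ has finite dimension, and the Hessian is invertible on $V^\perp$. By the analytic implicit function theorem, the points $U$ near $U_0$ with $\nabla E_\beta(U)\in V$ are exactly
\[
U=U_0+\xi+\psi(\xi),
\]
where $\xi\in V$ is small and $\psi$ is a real analytic map into $V^\perp$ with $\psi(0)=0$. Thus, for large $n$, $U_n=U_0+\xi_n+\psi(\xi_n)$ with $\xi_n\to0$. If $V=\{0\}$, then $U_n=U_0$ and we are done.

Otherwise, $0$ and the $\xi_n$ are critical points of the real analytic function $f(\xi):=E_\beta(U_0+\xi+\psi(\xi))$ on a neighborhood of $0$ in $V$. The \L ojasiewicz inequality \cite{Lo} gives $\theta\in(0,1)$ such that
\[
|f(\xi)-f(0)|^\theta\le C|\nabla f(\xi)|\qquad\text{for $\xi$ near }0 .
\]
Hence $E_\beta(U_n)=f(\xi_n)=f(0)=c_\beta$ for large $n$. Each such $U_n$ is a least energy sign-changing solution.\hfill$\square$

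\section{Proof of Theorem \ref{th3}}

We keep the notation of Section 2.

{\bf Step 1.} We prove that $d_k\to\infty$.

Let $k\ge2$, and let $r_k$ be the radius of $D_k$ in the norm $\|\cdot\|_\la$. For $w\in Y_{k-1}^\perp$ we have
\begin{equation}\label{Jlow}
J(w)\ge\frac12\|w\|_\la^2-\frac{\|w\|_\la^4}{4\rho_{k-1}^2}.
\end{equation}
The sphere $\partial D_k$ meets $Y_{k-1}^\perp$, and $J\le0$ on it. So \eqref{Jlow} shows that $r_k>\rho_{k-1}$.

Given $h\in\Gamma_k$, the set $O:=\{w\in D_k:\|h(w)\|_\la<\rho_{k-1}\}$ is therefore a bounded, open, symmetric neighborhood of $0$ in $Y_k$. On $\partial O$ we have $\|h\|_\la=\rho_{k-1}$. By the Borsuk--Ulam theorem, the projection of $h$ onto $Y_{k-1}$ vanishes at some point of $\partial O$. At this point \eqref{Jlow} gives $J\circ h\ge\frac14\rho_{k-1}^2$. Hence $d_k\ge\frac14\rho_{k-1}^2\to\infty$.

{\bf Step 2.} We find a critical value of $I$ in $[d_k-C_0,d_k]$.

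Let $\widetilde\Gamma_k$ be the set of odd continuous maps $g:D_k\to H$ such that $g(w)=(w,0)$ for $w\in\partial D_k$. Define
\[
c_k:=\inf_{g\in\widetilde\Gamma_k}\max_{D_k}I\circ g .
\]
If $h\in\Gamma_k$, then $(h,0)\in\widetilde\Gamma_k$. If $g=(g_1,g_2)\in\widetilde\Gamma_k$, then $g_1\in\Gamma_k$. Lemma \ref{compare} therefore yields
\[
d_k-C_0\le c_k\le d_k .
\]
By Step 1, $c_k\ge\alpha_0>0$ for large $k$.

Suppose that such a $c_k$ is not a critical value. By Lemma \ref{PS} and the deformation theorem \cite[Theorem A.4]{R}, there are $\delta>0$ and an odd homeomorphism $\eta$ of $H$ that fixes $\{I\le0\}$ and maps $\{I\le c_k+\delta\}$ into $\{I\le c_k-\delta\}$. Take $g\in\widetilde\Gamma_k$ with $\max I\circ g\le c_k+\delta$. Since $I\circ g=J\le0$ on $\partial D_k$, we have $\eta\circ g\in\widetilde\Gamma_k$. This contradicts the definition of $c_k$.

So $I$ has a critical point $(w_k,z_k)$ at level $c_k$. By Lemmas \ref{strip} and \ref{sign}, it gives a sign-changing solution of \eqref{S} with energy $c_k$, and $|z_k|_\infty\le M$.

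{\bf Step 3.} We prove the remaining estimates.

By \eqref{P} and the bound $|z_k|\le M$, the identity $I'(w_k,z_k)(0,z_k)=0$ gives
\begin{align*}
\|z_k\|_{\la'}^2+\nu|w_kz_k|_2^2
&=\int_\Om\big(-\kappa w_kz_k+3\gamma_3w_kz_k^3+4\gamma_4z_k^4\big)\,dx\\
&\le\frac\nu2|w_kz_k|_2^2+C .
\end{align*}
Thus $z_k$ is bounded in $H_0^1(\Om)$, and $w_kz_k$ is bounded in $L^2(\Om)$. It follows that the right-hand side of \eqref{weq} is bounded in $L^2(\Om)$. Finally, $\|(w_k,z_k)\|_H^2=4c_k\to\infty$, so $\|w_k\|_{H^1}\to\infty$.\hfill$\square$

\end{document}
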